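\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\spr}{\operatorname{spread}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Four-term Horn inequalities]
{Four-term Horn inequalities for the\\[0.2em]
finite free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leake and Ryder conjectured that each Horn inequality has a four-term
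refinement relating the roots of $r$, $p\boxplus r$, $q\boxplus r$ and
$p\boxplus q\boxplus r$, where $p,q,r$ are real-rooted polynomials and
$\boxplus$ is the finite free convolution. They proved the inequality for
the largest root. We prove all the conjectured inequalities, in every
degree and for every $r$, when $p$ acts as a Laguerre--P\'olya operator and
$q$ acts as the operator $1-aD$ of Marcus, Spielman and Srivastava.
The same holds for two Laguerre--P\'olya operators if the roots of $q$ lie
in an interval no longer than the smallest gap between the roots of $r$.
The proof constructs a Littlewood--Richardson tableau from the
displacements of the roots. The conjecture for arbitrary $p$ and $q$
is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

Let $\Pc_n$ be the set of monic polynomials of degree $n$ with only real
roots. For $f\in\Pc_n$ we write
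$\la(f)=(\la_1(f)\geqslant\dots\geqslant\la_n(f))$ for the vector of roots.
The {\it finite free convolution\/}
\[
(p\boxplus q)(x)=\frac{1}{n!}\sum_{k=0}^n p^{(k)}(x)\,q^{(n-k)}(0)
\]
is a commutative and associative operation on $\Pc_n$ with unit $x^n$.
It goes back to Walsh~\cite{w:lr}, and its relation to random matrices was
developed by Marcus, Spielman and Srivastava~\cite{mss:ff}. Their main root
estimate concerns the operator
\[
U_a=1-aD,\qquad D=d/dx,
\]
which is the convolution with $u_a=x^{n-1}(x-na)$. Leake and
Ryder~\cite[Section~1.2]{lr:fs} recognized this estimate as the case
$r=u_a$ of the inequality
\begin{equation}\label{top}
\la_1(p\boxplus q\boxplus r)+\la_1(r)\leqslant
\la_1(p\boxplus r)+\la_1(q\boxplus r),
\end{equation}
which they proved for all $p,q,r\in\Pc_n$.

A triple $(I,J,K)$ of subsets of $\{1,\dots,n\}$ is a {\it Horn triple\/} if
the eigenvalues of any two Hermitian $n\times n$ matrices satisfy
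\[
\sum_{i\in I}\la_i(A+B)\leqslant
\sum_{j\in J}\la_j(A)+\sum_{k\in K}\la_k(B).
\]
The roots of $p\boxplus q$, $p$ and $q$ satisfy all these inequalities.
This is derived in \cite[Section~1.1]{lr:fs} from the Helton--Vinnikov
theorem on hyperbolic polynomials. The first conjecture of
\cite[Section~2]{lr:fs} is a common generalization of this fact and
\eqref{top}. It states that
\begin{equation}\label{conj}
\sum_{i\in I}\big(\la_i(p\boxplus q\boxplus r)+\la_i(r)\big)
\leqslant\sum_{j\in J}\la_j(p\boxplus r)+\sum_{k\in K}\la_k(q\boxplus r)
\end{equation}
for all $p,q,r\in\Pc_n$ and all Horn triples. As Leake and Ryder point out,
hyperbolicity alone cannot give such a statement, since the matrix
analogue of \eqref{top} is false.

We fall short of proving the full conjecture. Our result covers all Horn
triples and all degrees, but restricts $p$ and $q$. Denote by $\Lc_n$ the
closure in $\Pc_n$ of the set of polynomials $U_{a_1}\cdots U_{a_m}x^n$,
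where $m\geqslant0$ and $a_1,\dots,a_m\in\RR$. This class contains the
Hermite and Laguerre polynomials arising in \cite{mss:ff}.
We prove \eqref{conj} in the following two cases (Theorem~\ref{thm:main}):
\begin{enumerate}
\item[(i)] $p\in\Lc_n$, $q=u_a$ with $a\in\RR$, and $r$ is arbitrary;
\item[(ii)] $p,q\in\Lc_n$ and
$\la_1(q)-\la_n(q)\leqslant\la_i(r)-\la_{i+1}(r)$ for all $i<n$.
\end{enumerate}
In both cases we show that there are Hermitian matrices with the spectra
$\la(p\boxplus r)$ and $\la(q\boxplus r)$ whose sum has the spectrum
$\la(p\boxplus q\boxplus r)+\la(r)$. For $q$ and $r$ as in (i) or (ii) and
an arbitrary $p\in\Pc_n$, we reduce the whole family \eqref{conj} to the
$n-1$ inequalities with $I=J=K=\{1,\dots,k\}$
(Corollary~\ref{cor:red}).

The proof has an analytic and a combinatorial part. In
Section~\ref{sec:sum} we compare partial sums of the roots of $r$, $U_ar$,
$U_br$ and $U_aU_br$. The comparison rests on one partial fraction
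expansion. For $ab>0$ it reduces to the sign of a Newton divided
difference, and for $ab<0$ it follows from a maximum principle in the index
$k$. In Section~\ref{sec:horn} we read the resulting inequalities as a
transport of the displacements of the roots towards larger indices. Such a
transport fills a Littlewood--Richardson tableau, and the tableau yields all
Horn inequalities at once.

\section{Definitions and preliminaries}
\label{sec:def}

\subsection{Laguerre--P\'olya operators}

If $P$ is a power series with $P(0)=1$, then
\[
\big(P(D)\,x^n\big)\boxplus f=P(D)f,\qquad f\in\Pc_n.
\]
Hence the convolution with an element of $\Lc_n$ is a limit of products of
the operators $U_a$. The class $\Lc_n$ contains $P(D)\,x^n$ for every entire
function $P$ of the Laguerre--P\'olya class with $P(0)=1$, because such a
function is a locally uniform limit of real-rooted polynomials. In
particular, it contains $e^{-cD^2}x^n$ for $c\geqslant0$ and $U_a^m x^n$.

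For two vectors $\ka,\nu\in\RR^n$ we write $\ka\preceq\nu$ if
\[
\nu_1\geqslant\ka_1\geqslant\nu_2\geqslant\ka_2\geqslant\dots
\geqslant\nu_n\geqslant\ka_n.
\]
Suppose that $f\in\Pc_n$ has simple roots and $a\ne0$. The roots of $U_af$
are the solutions of $f'/f=1/a$, and the function $f'/f$ decreases strictly
between its poles. Therefore $U_af\in\Pc_n$ and
\begin{equation}\label{inter}
\la(f)\preceq\la(U_af)\quad\text{for}\ \ a>0,\qquad
\la(U_af)\preceq\la(f)\quad\text{for}\ \ a<0,
\end{equation}
with all inequalities strict. By continuity, \eqref{inter} holds for all
$f\in\Pc_n$. Set
\[
\spr(f)=\la_1(f)-\la_n(f),\qquad
\mesh(f)=\min_{i<n}\big(\la_i(f)-\la_{i+1}(f)\big),
\]
with $\mesh(f)=\infty$ if $n=1$. The following two facts are known.

\begin{lem}\label{lem:known}
For any $q,f\in\Pc_n$ we have $\mesh(q\boxplus f)\geqslant\mesh(f)$ and
\begin{equation}\label{weyl}
\la_i(f)+\la_n(q)\leqslant\la_i(q\boxplus f)\leqslant\la_i(f)+\la_1(q),
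\qquad i=1,\dots,n.
\end{equation}
\end{lem}

\begin{proof}
The upper bound in \eqref{weyl} is one of the Weyl inequalities of
\cite[Section~1.1]{lr:fs}. The lower bound follows from it by the
substitution $x\mapsto-x$.

For $h>0$, the condition $\mesh(f)\geqslant h$ means that the roots of
$f(x)$ and $f(x+h)$ interlace. By the Hermite--Kakeya--Obreschkoff theorem,
this holds if and only if every nonzero real linear combination of these
two polynomials is real-rooted. The convolution with $q$ is linear, commutes
with translations and preserves real-rootedness of polynomials of degree at
most $n$; see \cite[Section~1]{lr:fs}. So it preserves the condition.
\end{proof}

\subsection{Eigenvalues of sums}

Let $\Hc_n$ be the set of triples $(\mu,\nu,\rho)$ of weakly decreasing
vectors in $\RR^n$ for which there exist Hermitian matrices $A$ and $B$ with
\[
\la(A)=\mu,\qquad\la(B)=\nu,\qquad\la(A+B)=\rho.
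\]
The set $\Hc_n$ is closed, since the unitary group is compact. It is
preserved by multiplication by positive numbers, by adding a constant to
all entries of $\mu$ and $\rho$ or of $\nu$ and $\rho$, and by applying the
map $(\mu_1,\dots,\mu_n)\mapsto(-\mu_n,\dots,-\mu_1)$ to all three vectors.

We will use one implication from the solution of Horn's problem; see
Fulton~\cite{f:ei} for its history and proof. If $\mu,\nu,\rho$ are
partitions of length at most $n$ and the Littlewood--Richardson coefficient
$c_{\mu\nu}^{\,\rho}$ is positive, then $(\mu,\nu,\rho)\in\Hc_n$.

The coefficient $c_{\mu\nu}^{\,\rho}$ counts the semistandard tableaux of
shape $\rho/\mu$ and weight $\nu$ whose reverse row word is a lattice word;
see \cite[Section~I.9]{m:sfh}. Let $t_{ij}$ be the number of entries equal
to $i$ in row $j$. Such a tableau is the same as an array of nonnegative
integers $t_{ij}$, with $t_{ij}=0$ for $i>j$, which satisfies
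\begin{gather}
\sum_i t_{ij}=\rho_j-\mu_j,\qquad\sum_j t_{ij}=\nu_i,\label{marg}\\
\mu_{j+1}+\sum_{l\leqslant i}t_{l,j+1}\leqslant\mu_j+\sum_{l<i}t_{lj},
\qquad 1\leqslant i\leqslant j+1\leqslant n,\quad j\geqslant1,\label{col}\\
\sum_{l\leqslant j+1}t_{i+1,l}\leqslant\sum_{l\leqslant j}t_{il},
\qquad 1\leqslant i\leqslant j<n.\label{latt}
\end{gather}
Here \eqref{col} says that the columns increase strictly, and \eqref{latt}
is the lattice condition.

\section{Partial sums of roots}
\label{sec:sum}

\subsection{A partial fraction expansion}

Fix $r\in\Pc_n$ and $a,b\in\RR$. Put
\[
g=U_ar,\qquad h=U_br,\qquad f=U_aU_br,
\]
and denote the vectors of roots of $r,g,h,f$ by $\ka,\mu,\nu,\la$,
respectively. Set
\[
d_k=\sum_{i=1}^k(\la_i+\ka_i-\mu_i-\nu_i),\qquad k=0,1,\dots,n.
\]
The operator $U_a$ adds $na$ to the sum of the roots, so that $d_0=d_n=0$.

\begin{lem}\label{lem:pf}
If $a\ne b$ and $c=ab/(a-b)$, then
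\begin{equation}\label{pf}
\frac{r(z)f(z)}{g(z)h(z)}
=1-c\sum_{i=1}^n\Big(\frac{1}{z-\mu_i}-\frac{1}{z-\nu_i}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $f=r-(a+b)\,r'+ab\,r''$, multiplying out gives
\[
gh-rf=ab\,(r'^{\,2}-rr''),\qquad g'h-gh'=(a-b)(r'^{\,2}-rr'').
\]
Hence $rf/(gh)=1-c\,(g'/g-h'/h)$.
\end{proof}

\subsection{Two elementary operators}

\begin{prop}\label{prop:square}
We have $d_k\leqslant0$ for all $k$.
\end{prop}

\begin{proof}
By continuity we may assume that $r$ has simple roots, $ab\ne0$ and
$a\ne b$. The statement is symmetric in $a$ and $b$. The substitution
$x\mapsto-x$ changes the signs of $a$ and $b$ and replaces $d_k$ by
$d_{n-k}$. So it suffices to treat the cases $a>b>0$ and $a>0>b$, with
$1\leqslant k\leqslant n-1$.

\medskip\noindent
{\it Case $a>b>0$.} Here $c>0$, and the monotonicity of $r'/r$ gives
\[
\mu_1>\nu_1>\ka_1>\mu_2>\nu_2>\ka_2>\dots>\mu_n>\nu_n>\ka_n.
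\]
Let $E$ be the union of the intervals $[\nu_i,\mu_i]$. Then \eqref{pf} reads
\[
\frac{rf}{gh}=1-H,\qquad H(z)=c\int_E\frac{dx}{(z-x)^2}.
\]
The point $\ka_k$ lies outside $E$ and is a root of $r$, so that
$H(\ka_k)=1$. It follows that $|H(z)|\leqslant1$ on the line
$\operatorname{Re}z=\ka_k$.

For $0\leqslant t\leqslant1$ consider the monic polynomial
\[
F_t=(1-t)\,gh+t\,rf=gh\,(1-tH)
\]
of degree $2n$. If $t<1$, it has no roots on that line. Like $F_0$, it
therefore has exactly $2k$ roots to the right of the line. Let $S(t)$ be
their sum. This is the sum of the $2k$ largest real parts of the roots of
$F_t$, and so
\begin{equation}\label{ends}
S(0)=\sum_{i=1}^k(\mu_i+\nu_i),\qquad
\lim_{t\to1}S(t)\geqslant\sum_{i=1}^k(\ka_i+\la_i).
\end{equation}

Let $\Gamma$ be the positively oriented boundary of the half-disc
$\operatorname{Re}z>\ka_k$, $|z-\ka_k|<L$. Take $L$ so large that
$|H|\leqslant1$ on $\Gamma$ and the roots of all $F_t$ satisfy
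$|z-\ka_k|<L$. For $t<1$ the function $\log(1-tH)$ is given on $\Gamma$ by
its uniformly convergent power series. By the argument principle and
integration by parts,
\begin{equation}\label{series}
S(t)-S(0)=-\frac{1}{2\pi i}\oint_\Gamma\log(1-tH)\,dz
=\sum_{m\geqslant1}\frac{t^m}{m}\cdot\frac{1}{2\pi i}\oint_\Gamma H^m\,dz.
\end{equation}
The last factor equals $c^m$ times the integral over
$(x_1,\dots,x_m)\in E^m$ of
\begin{equation}\label{res}
\frac{1}{2\pi i}\oint_\Gamma\frac{dz}{(z-x_1)^2\cdots(z-x_m)^2}.
\end{equation}
Suppose that exactly $l$ of the points $x_j$ exceed $\ka_k$. If $l=0$, then
\eqref{res} vanishes. Otherwise it is the divided difference of the function
\[
\varphi(z)=\prod_{j:\,x_j<\ka_k}(z-x_j)^{-2}
\]
at those $l$ points, each taken twice. Hence it equals
$\varphi^{(2l-1)}(\xi)/(2l-1)!$ for some $\xi>\ka_k$. By the Leibniz rule,
all derivatives of $\varphi$ of odd order are nonpositive on
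$(\ka_k,\infty)$. Thus every term of the series in \eqref{series} is
nonpositive, and \eqref{ends} gives $d_k\leqslant0$.

\medskip\noindent
{\it Case $a>0>b$.} Here $c<0$. The monotonicity of $r'/r$ now gives
$\mu_{i+1}<\nu_i<\ka_i<\mu_i$. Applying \eqref{inter} to $f=U_ah=U_bg$, we
also get $\nu_i<\la_i<\mu_i$. Suppose that the claim fails, and choose $k$
so that $d_k$ is maximal. Then $d_k>0$ and $1\leqslant k\leqslant n-1$.
Factorize $rf/(gh)=R_+R_-$, where
\[
R_+(z)=\prod_{i\leqslant k}\frac{(z-\ka_i)(z-\la_i)}{(z-\mu_i)(z-\nu_i)},
\qquad
R_-(z)=\prod_{i>k}\frac{(z-\ka_i)(z-\la_i)}{(z-\mu_i)(z-\nu_i)}.
\]
The function $R_-$ is finite and positive on $[\nu_k,\infty)$. We have
$R_+(z)=1-d_k/z+O(z^{-2})$ at infinity, so the residues of $R_+$ add up to
$-d_k$. Taking them from \eqref{pf}, we obtain
\begin{equation}\label{dk}
-d_k=|c|\sum_{i=1}^k\Big(\frac{1}{R_-(\mu_i)}-\frac{1}{R_-(\nu_i)}\Big).
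\end{equation}
To get a contradiction, we will show that $1/R_-$ is nondecreasing on
$[\nu_k,\infty)$.

Consider the two weakly decreasing sequences
\[
\begin{aligned}
y&=(\mu_{k+1},\nu_{k+1},\dots,\mu_n,\nu_n),\\
w&=\big(\max(\ka_{k+1},\la_{k+1}),\min(\ka_{k+1},\la_{k+1}),\dots,
\max(\ka_n,\la_n),\min(\ka_n,\la_n)\big).
\end{aligned}
\]
For $k\leqslant l\leqslant n$, the first $2(l-k)$ entries of $y-w$ add up to
$d_k-d_l\geqslant0$. If $l<n$, the next entry is
$\mu_{l+1}-\max(\ka_{l+1},\la_{l+1})>0$. So all partial sums of $y-w$ are
nonnegative. Fix $x\geqslant\nu_k$. By the convexity of $s\mapsto1/(x-s)$
on $(-\infty,x)$,
\[
\big(\log(1/R_-)\big)'(x)=\sum_j\Big(\frac{1}{x-y_j}-\frac{1}{x-w_j}\Big)
\geqslant\sum_j\frac{y_j-w_j}{(x-w_j)^2}.
\]
The weights $(x-w_j)^{-2}$ are positive and weakly decreasing in $j$, so the
last sum is nonnegative by Abel summation. (This is the usual proof of the
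Tomi\'c--Weyl inequality for weak majorization.) Hence the right hand side
of \eqref{dk} is nonnegative, contrary to $d_k>0$.
\end{proof}

\subsection{Products of elementary operators}

Write $\La_k(f)=\la_1(f)+\dots+\la_k(f)$.

\begin{cor}\label{cor:maj}
For $p,q\in\Lc_n$, $r\in\Pc_n$ and $k=1,\dots,n$ we have
\begin{equation}\label{maj}
\La_k(p\boxplus q\boxplus r)+\La_k(r)\leqslant
\La_k(p\boxplus r)+\La_k(q\boxplus r).
\end{equation}
\end{cor}

\begin{proof}
By continuity we may take $p=U_{a_1}\cdots U_{a_l}x^n$ and
$q=U_{b_1}\cdots U_{b_m}x^n$. Put
$r_{ij}=U_{a_1}\cdots U_{a_i}U_{b_1}\cdots U_{b_j}r$. Applying
Proposition~\ref{prop:square} to the polynomial $r_{i-1,j-1}$, we get
\[
\La_k(r_{ij})+\La_k(r_{i-1,j-1})\leqslant\La_k(r_{i,j-1})+\La_k(r_{i-1,j}).
\]
The sum of these inequalities over $1\leqslant i\leqslant l$ and
$1\leqslant j\leqslant m$ is \eqref{maj}.
\end{proof}

Note that \eqref{maj} with $k=n$ is an equality for all $p,q,r\in\Pc_n$,
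because the sum of the roots is additive under $\boxplus$.

\section{Horn inequalities}
\label{sec:horn}

\subsection{A tableau construction}

The next statement does not involve polynomials.

\begin{prop}\label{prop:tab}
Let $\ka,\mu,\nu,\la\in\RR^n$ satisfy $\ka\preceq\nu$ and $\mu\preceq\la$.
Put $\delta_i=\nu_i-\ka_i$ and $\ve_i=\la_i-\mu_i$, and suppose that
\begin{equation}\label{dom}
\ve_1+\dots+\ve_k\leqslant\delta_1+\dots+\delta_k,\qquad k=1,\dots,n,
\end{equation}
with equality for $k=n$. Then $(\mu,\nu,\la+\ka)\in\Hc_n$.
\end{prop}

\begin{proof}
The hypotheses define a rational polyhedral cone in $\RR^{4n}$, and its
rational points are dense in it. Since $\Hc_n$ is a closed cone, we may
assume that all entries are integers. After adding a large constant to all
entries of $\ka,\nu,\mu,\la$, we may also assume that the four vectors are
partitions.

The numbers $\delta_i$ and $\ve_j$ are nonnegative and have the same sum,
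say $N$. Cut the sequence $1,2,\dots,N$ into consecutive blocks
$A_1,\dots,A_n$ of sizes $\delta_1,\dots,\delta_n$, and also into
consecutive blocks $B_1,\dots,B_n$ of sizes $\ve_1,\dots,\ve_n$. Put
$\tau_{ij}=|A_i\cap B_j|$. Then
\[
\sum_j\tau_{ij}=\delta_i,\qquad\sum_i\tau_{ij}=\ve_j.
\]
By \eqref{dom}, the block $B_j$ is contained in $A_1\cup\dots\cup A_j$, so
that $\tau_{ij}=0$ for $i>j$. Define
\[
t_{ij}=\tau_{ij}\quad\text{for}\ \ i\ne j,\qquad t_{ii}=\tau_{ii}+\ka_i.
\]
We will verify \eqref{marg}--\eqref{latt} for $\rho=\la+\ka$.

The two sums in \eqref{marg} equal $\ve_j+\ka_j=\rho_j-\mu_j$ and
$\delta_i+\ka_i=\nu_i$, as required. If $i\leqslant j$, then the left hand
side of \eqref{col} does not contain $t_{j+1,j+1}$. Hence it is at most
\[
\mu_{j+1}+\ve_{j+1}=\la_{j+1}\leqslant\mu_j,
\]
where we used $\mu\preceq\la$. If $i=j+1$, then \eqref{col} is the
inequality $\rho_{j+1}\leqslant\rho_j$. Finally, using $\ka\preceq\nu$, we
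find that the left hand side of \eqref{latt} is at most
\[
\nu_{i+1}\leqslant\ka_i\leqslant t_{ii},
\]
and $t_{ii}$ is one of the summands on the right hand side. Thus
$c_{\mu\nu}^{\,\rho}>0$, and so $(\mu,\nu,\rho)\in\Hc_n$.
\end{proof}

\subsection{The four-term inequalities}

For the rest of the paper we write
\[
\ka=\la(r),\qquad\mu=\la(p\boxplus r),\qquad\nu=\la(q\boxplus r),\qquad
\la=\la(p\boxplus q\boxplus r).
\]

\begin{cor}\label{cor:red}
Let $p,q,r\in\Pc_n$. Suppose that either $q=u_a$ for some $a\in\RR$, or
$\spr(q)\leqslant\mesh(r)$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] inequality \eqref{maj} holds for $k=1,\dots,n-1$;
\item[(b)] $(\mu,\nu,\la+\ka)\in\Hc_n$;
\item[(c)] inequality \eqref{conj} holds for all Horn triples.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (b) implies (c) by the definition of Horn triples. Condition (c)
implies (a), since $I=J=K=\{1,\dots,k\}$ is a Horn triple by the Ky Fan
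inequality. Now assume (a), which gives \eqref{dom} with equality for $k=n$.

If $q=u_a$ with $a\geqslant0$, then $\ka\preceq\nu$ and $\mu\preceq\la$ by
\eqref{inter}, and Proposition~\ref{prop:tab} gives (b). The case $a<0$
reduces to this one by the substitution $x\mapsto-x$, which preserves both
(a) and (b).

Suppose that $\spr(q)\leqslant\mesh(r)$. A translation of $q$ adds the same
constant to all entries of $\nu$ and $\la$ and does not affect (a) or (b).
So we may assume that $\la_n(q)=0$. Then by Lemma~\ref{lem:known},
\[
\ka_i\leqslant\nu_i\leqslant\ka_i+\spr(q),\qquad
\mu_i\leqslant\la_i\leqslant\mu_i+\spr(q),
\]
and $\spr(q)\leqslant\mesh(r)\leqslant\mesh(p\boxplus r)$. Hence again
$\ka\preceq\nu$ and $\mu\preceq\la$, and Proposition~\ref{prop:tab} applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $p,q\in\Lc_n$ and $r\in\Pc_n$. Suppose that either $q=u_a$ for some
$a\in\RR$, or $\spr(q)\leqslant\mesh(r)$. Then there exist Hermitian
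matrices $A$ and $B$ such that
\[
\la(A)=\la(p\boxplus r),\qquad\la(B)=\la(q\boxplus r),\qquad
\la(A+B)=\la(p\boxplus q\boxplus r)+\la(r).
\]
In particular, \eqref{conj} holds for every Horn triple.
\end{thm}

\begin{proof}
Corollary~\ref{cor:maj} gives condition (a) of Corollary~\ref{cor:red}.
\end{proof}

\begin{example}\label{ex:tf}
Let $j_1<\dots<j_m$ and $k_1<\dots<k_m$ satisfy $j_m+k_m-m\leqslant n$, and
put $i_s=j_s+k_s-s$. These indices form a Horn triple, by a theorem of
Thompson and Freede~\cite{tf:es}. Hence for every function $P$ of the
Laguerre--P\'olya class with $P(0)=1$, every $a\in\RR$ and every
$r\in\Pc_n$,
\[
\sum_{s=1}^m\Big(\la_{i_s}\big(U_aP(D)\,r\big)+\la_{i_s}(r)\Big)\leqslant
\sum_{s=1}^m\Big(\la_{j_s}\big(P(D)\,r\big)+\la_{k_s}(U_ar)\Big).
\]
\end{example}

The construction also gives inequalities which involve only the
displacements of the roots. For $p\in\Lc_n$, $q=u_a$ and $a\geqslant0$ put
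\[
\Delta_i=\sum_{l\geqslant i}(\nu_l-\ka_l),\qquad
\Theta_i=\sum_{l\geqslant i}(\la_l-\mu_l),\qquad i=1,\dots,n+1.
\]

\begin{cor}\label{cor:disp}
For every Horn triple $(I,J,K)$ we have
\begin{equation}\label{disp}
\sum_{i\in I}(\Theta_i+\Delta_{i+1})\leqslant
\sum_{j\in J}\Theta_{j+1}+\sum_{k\in K}\Delta_k.
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:tab} to the vectors with the entries
\[
\ka^\flat_i=\Delta_{i+1},\qquad\nu^\flat_i=\Delta_i,\qquad
\mu^\flat_i=\Theta_{i+1},\qquad\la^\flat_i=\Theta_i.
\]
They satisfy $\ka^\flat\preceq\nu^\flat$ and $\mu^\flat\preceq\la^\flat$ by
\eqref{inter}. Their differences are $\nu-\ka$ and $\la-\mu$, so that
\eqref{dom} holds by Corollary~\ref{cor:maj}.
\end{proof}

Inequality \eqref{disp} strengthens \eqref{conj}. Indeed, the vectors
$\mu-\mu^\flat=\la-\la^\flat$ and $\ka-\ka^\flat=\nu-\nu^\flat$ are weakly
decreasing by \eqref{inter}. We get \eqref{conj} by adding to \eqref{disp}
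the Horn inequality for the two diagonal matrices with these entries.

\begin{remark}\label{rem:open}
Two things separate Theorem~\ref{thm:main} from the full conjecture.
First, Corollary~\ref{cor:maj} is proved only for the class $\Lc_n$, which
is in general smaller than $\Pc_n$. For instance, $(x^2-1)^2=P(D)\,x^4$ with
$P(z)=1-z^2/6+z^4/24$. The coefficient of $z^4$ in $\log P(z)$ is $1/36$,
whereas it is nonpositive for every product of real factors $1-az$. So
$(x^2-1)^2\notin\Lc_4$. Second, Proposition~\ref{prop:tab} needs the
relations $\ka\preceq\nu$ and $\mu\preceq\la$, which fail for a general $q$.
By Corollary~\ref{cor:red}, a proof of \eqref{maj} for $q=u_a$ and all
$p\in\Pc_n$ would remove the restriction on $p$ in the case $q=u_a$.
\end{remark}

\end{document}
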